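\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\Fl}{\overline{\mathbf F}_\ell}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\Zl}{\overline{\mathbf Z}_\ell}
\newcommand{\CC}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}

\title{Multiplicity one modulo $\ell$ for orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

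\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\ell\neq p$ an odd prime. We study the uniqueness of Gan--Gross--Prasad (Bessel) periods for $\ell$-modular representations of special orthogonal and unitary groups. We first prove a general theorem: if the Gelfand--Kazhdan criterion holds for complex distributions, then its conclusion holds for supercuspidal $\Fl$-representations. This gives multiplicity one, for every odd $\ell\neq p$, when the representation of the larger group is supercuspidal, and in codimension one when either representation is. We then prove multiplicity one for all irreducible representations, in every codimension, when $\ell$ is banal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbf Q_p$, and let $E$ be either $F$ or a quadratic extension of $F$. For a non-degenerate quadratic or hermitian space $V$ over $E$, we write $G(V)$ for its special orthogonal or unitary group. Let $W\subset V$ be a subspace such that $W^\perp$ is the sum of an anisotropic line and $r$ hyperbolic planes. Gan, Gross and Prasad \cite{GGP} attach to this pair a subgroup $G(W)\ltimes N$ of $G(V)$ and a character $\psi_N$. The unipotent group $N$ is trivial when $r=0$. For irreducible representations $\pi$ of $G(V)$ and $\pi'$ of $G(W)$, set
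\[
m(\pi,\pi')=\dim\Hom_{G(W)\ltimes N}(\pi\otimes\pi',\psi_N).
\]
With complex coefficients, $m(\pi,\pi')\leq1$. For $r=0$ this is due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS} and to Waldspurger \cite{Wal}, and the general case is deduced in \cite[\S15]{GGP}. This \emph{multiplicity one theorem} is the starting point of the local Gan--Gross--Prasad conjecture.

\bigskip

For representations over $\Fl$, with $\ell\neq p$, multiplicity one can fail. S\'echerre and Venketasubramanian \cite{SV} found multiplicity two for $(\GL_n,\GL_{n-1})$ when the residue cardinality is $1$ modulo $\ell$, and the same happens for $(\SO_3,\SO_2)$ (Remark \ref{remFail}). The proof in \cite{AGRS} compares homogeneity degrees of distributions, and distinct degrees may become equal modulo $\ell$.

Modular uniqueness theorems are available for Whittaker models \cite{Vig}, for the pair $(\GL_n(E),\GL_n(F))$ \cite{Sec}, and for finite and profinite groups \cite{Zha}. For the related problem of Howe duality, Trias \cite{Tri} has treated large $\ell$ and Droschl \cite{Dro} strongly banal $\ell$. We know of no general result for the pairs $(G(V),G(W))$. In this paper we settle the problem for banal primes, and for supercuspidal representations at all odd primes.

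\subsection{The Gelfand--Kazhdan criterion modulo $\ell$}

Cui, Lanard and Lu \cite[Thm.~1.1]{CLL} showed that a distinguished supercuspidal $\Fl$-representation of $\GL_n(F)$ has a distinguished $\Ql$-lift. Their idea is to pull the invariant form back to a projective envelope. This envelope lifts to characteristic zero, where it is made of supercuspidal representations only. We use this idea to transfer uniqueness of invariant forms.

\begin{thm}[Theorem \ref{thmGK}]
Let $G=G_1\times G_2$ be a product of connected reductive $p$-adic groups, where $G_1$ has compact centre. Let $R$ be a closed unimodular subgroup whose projection to $G_1$ is proper. Let $\sigma$ be an algebraic anti-automorphism of $G$ preserving both factors, and assume that it fixes every bi-$R$-invariant complex distribution.

Let $\Pi=\pi_1\boxtimes\pi_2$ be an irreducible $\Fl$-representation with $\pi_1$ supercuspidal. If $\Pi$ and $\Pi^\vee$ are both $R$-distinguished, then $\dim\Hom_R(\Pi,\mathbf 1)=1$.
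\end{thm}

The role of the projective envelope is played by the module of cusp forms with integral coefficients, so no type theory is needed. There is one new obstacle. A relation between two invariant forms is an identity in the space of coinvariants of test functions, and this space may contain $\ell$-torsion, which characteristic zero does not see. We use the Bruhat--Tits building to show that a cusp form never represents a non-zero torsion class (Proposition \ref{propTorsion}).

\subsection{Supercuspidal Bessel periods}

In Section \ref{secBessel} we apply this criterion to classical groups.

\begin{thm}[Theorem \ref{thmSupercusp}]
Let $\ell\neq p$ be any odd prime. Then $m(\pi,\pi')\leq1$ in each of the following cases:
\begin{enumerate}
\item $\pi$ is supercuspidal and $G(V)$ has compact centre;
\item $r=0$, $\pi'$ is supercuspidal and $G(W)$ has compact centre.
\end{enumerate}
\end{thm}

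The other representation is an arbitrary irreducible one. The condition on the centre only excludes the split $\SO_2$.

\subsection{The banal case}

The prime $\ell$ is \emph{banal} for a group if it does not divide the pro-order of any compact subgroup. In Section \ref{secBanal} we prove the following.

\begin{thm}[Theorem \ref{thmBanal}]
If the odd prime $\ell$ is banal for $G(V)$, then $m(\pi,\pi')\leq1$ for all irreducible $\Fl$-representations $\pi$ and $\pi'$.

It is enough that $\ell$ be banal for $G(W)$ when $E/F$ is ramified, or when $W$ is a quadratic space which is not a sum of hyperbolic planes.
\end{thm}

The proof reduces to the case where the smaller representation is cuspidal. It then lifts to a projective lattice and the complex theorem applies. The reduction uses the Mackey theory of \cite[\S15]{GGP} and \cite{MW}, and removes one cuspidal factor at a time, in the spirit of \cite{GT}. Over $\CC$ one may always remove a factor with extremal exponent. Modulo $\ell$ the exponents lie on circles, and we replace extremality by a count (Lemma \ref{lemCircle}).

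\begin{rem}
We do not determine all the non-banal primes at which multiplicity one fails. We also do not treat Fourier--Jacobi models, nor the description of the distinguished pairs by root numbers.
\end{rem}

\section{Notation}

We keep the fields $E/F$ of the introduction. Let $c$ be the generator of $\mathrm{Gal}(E/F)$, let $\mathfrak o_E$ be the ring of integers of $E$, and let $q_E$ be its residue cardinality. The prime $\ell$ is different from $p$, and it is odd outside Section \ref{secGK}. Let $\Lambda$ be the ring of Witt vectors of $\Fl$. We fix an embedding $\Lambda\subset\CC$ and an isomorphism $\Ql\simeq\CC$.

Representations are smooth, and over $\Fl$ unless stated otherwise. Haar measures take values in $\mathbf Z[1/p]$. We write $\cS(X,A)$ for the locally constant, compactly supported $A$-valued functions on $X$. A group in subscript denotes coinvariants.

We write $i_P$ and $r_P$ for parabolic induction and the Jacquet functor. They are normalized from Section \ref{secBessel} on, using a fixed square root of $q_E$, and unnormalized in Section \ref{secGK}. A module is \emph{cuspidal} if all its proper Jacquet modules vanish. An irreducible representation is \emph{supercuspidal} if it is not a subquotient of any $i_P\rho$ with $P$ proper and $\rho$ irreducible. We refer to \cite{Vig} for the basic modular theory, including admissibility, finiteness of lengths, the geometric lemma and Bernstein--Zelevinsky derivatives.

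For a representation $\lambda$ of $\GL_f(E)$, let $\lambda^c$ be its Galois conjugate and put $\lambda^*=(\lambda^c)^\vee$. We call $f$ the \emph{size} of $\lambda$. We set $\nu=|\det|_E$.

\section{The Gelfand--Kazhdan criterion modulo $\ell$}\label{secGK}

In this section we lift supercuspidal representations to integral cusp forms, and we show that relations between cusp forms can be checked over $\CC$. Throughout, $G_1$ is the group of $F$-points of a connected reductive group with compact centre.

\subsection{Cuspidal modules and the building}

Let $\cF$ be the set of facets of the Bruhat--Tits building of $G_1$. There are finitely many orbits in $\cF$, and the stabilizers are compact and open. For $j\geq0$, let $U^{(j)}_\ff$ be the open pro-$p$ subgroup attached to $\ff\in\cF$ in \cite{SS}, and let $e_\ff$ be its idempotent. These groups shrink to $1$ as $j$ grows, and $ge_\ff g^{-1}=e_{g\ff}$.

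We use a theorem of Meyer and Solleveld \cite[Thm.~2.12]{MS}, valid over $\mathbf Z[1/p]$ (see also \cite{BKV}). If $\Omega$ is a finite convex subcomplex and $x$ is a vertex of $\Omega$, then
\begin{equation}\label{eqMS}
\sum_{\ff\subset\Omega}(-1)^{\dim\ff}e_\ff v=v\qquad\text{whenever } e_xv=v.
\end{equation}

\begin{lem}\label{lemSplit}
Let $A$ be a commutative $\mathbf Z[1/p]$-algebra and $C$ a cuspidal $A[G_1]$-module. The formula
\[
\Phi_j(v)=\sum_{\ff\in\cF}(-1)^{\dim\ff}\,\ff\otimes e_\ff v
\]
defines a $G_1$-equivariant map $C\to A[\cF]\otimes_AC$, natural in $C$. Its composite with the augmentation $\ff\otimes v\mapsto v$ is the identity on the submodule generated by the $U_x^{(j)}$-fixed vectors, for any vertex $x$.
\end{lem}

\begin{proof}
Since $C$ is cuspidal and the centre is compact, the function $g\mapsto e_\ff g^{-1}v$ has compact support \cite[II.2.7]{Vig}. Hence $e_{g\ff}v=0$ for all but finitely many facets $g\ff$, and the sum is finite. Equivariance and naturality are clear. The building is an increasing union of finite convex subcomplexes, so the last claim follows from \eqref{eqMS}.
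\end{proof}

\subsection{Integral cusp forms}

Let $G=G_1\times G_2$, with $G_2$ connected reductive and possibly trivial. Let $\cC(G)$ be the set of $f\in\cS(G,\Lambda)$ such that
\[
\int_Uf(xuy)\,du=0
\]
for all $x,y\in G$ and all unipotent radicals $U$ of proper parabolic subgroups of $G_1$. It is stable under left and right translations. It is the largest submodule of $\cS(G,\Lambda)$ which is cuspidal for the left action of $G_1$, and it contains $\cC(G_1)\otimes\cS(G_2,\Lambda)$.

The next proposition replaces the cuspidality of the projective envelope used in \cite{CLL}.

\begin{prop}\label{propLift}
Let $\pi$ be a supercuspidal $\Fl$-representation of $G_1$. Then there is $f\in\cC(G_1)$ such that $\pi(f)\neq0$.
\end{prop}

\begin{proof}
Choose an open pro-$p$ subgroup $K$ and a non-zero $v\in\pi^K$. The projective module $Q=\cS(G_1/K,\Lambda)$ surjects onto $\pi$ by $f\mapsto\pi(f)v$. The kernel of the adjunction map
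\[
Q\longrightarrow M=\bigoplus_Pi_Pr_PQ,
\]
where $P$ runs over the proper standard parabolic subgroups, is $Q\cap\cC(G_1)$. If the proposition fails, then $\pi$ is a quotient of the image $I$ of $Q$ in $M$.

Let $Z$ be the image of the Bernstein centre in the endomorphism ring of $Q$. By \cite[\S1]{DHKM1}, $Z$ is noetherian, $Q$ is admissible over $Z$, and Jacquet functors preserve admissibility over noetherian rings. So $r_PQ$ and $M$ are admissible over $Z$, which acts on them by functoriality. Let $\mm\subset Z$ be the maximal ideal killing $\pi$.

By the Artin--Rees lemma, $I^K\cap\mm^aM^K\subset\mm I^K$ for large $a$. The image of $I\cap\mm^aM$ in $\pi$ then has no non-zero $K$-fixed vector, so it is zero. Hence $\pi$ is a subquotient of
\[
M/\mm^aM=\bigoplus_Pi_P(r_PQ/\mm^ar_PQ).
\]
Each $r_PQ/\mm^ar_PQ$ is finitely generated and admissible over an artinian ring with residue field $\Fl$, so it has finite length. This contradicts the supercuspidality of $\pi$.
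\end{proof}

Now let $R$ be a closed unimodular subgroup of $G$ whose projection to $G_1$ is proper. The group $R\times R$ acts on functions by left and right translations.

\begin{prop}\label{propTorsion}
Let $f\in\cC(G)$. If the image of $f$ in $\cS(G,\CC)_{R\times R}$ is zero, then so is its image in $\cS(G,\Lambda)_{R\times R}$.
\end{prop}

\begin{proof}
The conditions defining $\cC(G)$ are linear, with coefficients in $\mathbf Z[1/p]$. Hence $\cC(G)\otimes_\Lambda\CC$ is the $G_1$-cuspidal part of $\cS(G,\CC)$. By the Bernstein decomposition it is a direct summand stable under $G\times G$. So $f$ vanishes in $\cC(G)_{R\times R}\otimes_\Lambda\CC$, and its class in $\cC(G)_{R\times R}$ is torsion.

Choose $j$ such that $f$ is left invariant under some $U^{(j)}_x$. The map $\Phi_j$ for the left action of $G_1$ commutes with $G\times G$, where the first copy of $G$ acts on $\cF$ through $G_1$ and the second acts trivially on $\cF$. We obtain maps
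\[
\cC(G)_{R\times R}\longrightarrow T=\big(\Lambda[\cF]\otimes\cS(G,\Lambda)\big)_{R\times R}\longrightarrow\cS(G,\Lambda)_{R\times R}.
\]
By Lemma \ref{lemSplit}, their composite sends the class of $f$ to the class of $f$. It remains to see that $T$ is torsion-free.

Integration along $R$ on the right gives
\[
T\simeq\bigoplus_{\ff\in R\backslash\cF}\cS(G/R,\Lambda)_{R_\ff}.
\]
The stabilizer $R_\ff$ is compact, by properness. Thus $\cS(G/R,\Lambda)$ is the filtered union of the modules $\Lambda[K\backslash G/R]$, where $K$ runs over the compact open subgroups of $G$ normalized by $R_\ff$. These are permutation modules for $R_\ff$, and their coinvariants are free on the set of orbits. A filtered colimit of free modules is torsion-free.
\end{proof}

\subsection{The criterion}

We can now run the argument of Gelfand and Kazhdan \cite{GK}, using only cusp forms as test functions.

\begin{thm}\label{thmGK}
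Let $G=G_1\times G_2$ and $R$ be as above. Let $\sigma$ be an algebraic anti-automorphism of $G$ preserving both factors, and assume that it fixes every bi-$R$-invariant complex distribution on $G$. Let $\Pi=\pi_1\boxtimes\pi_2$ be irreducible, with $\pi_1$ supercuspidal. If $\Hom_R(\Pi,\mathbf 1)$ and $\Hom_R(\Pi^\vee,\mathbf 1)$ are both non-zero, then both have dimension one.
\end{thm}

\begin{proof}
Write $f^\sigma=f\circ\sigma$. The module $\cC(G)$ is stable under this operation. For $f\in\cC(G)$, the hypothesis says that $f-f^\sigma$ vanishes in $\cS(G,\CC)_{R\times R}$. By Proposition \ref{propTorsion} it vanishes in $\cS(G,\Lambda)_{R\times R}$.

Take non-zero $\xi\in\Hom_R(\Pi,\mathbf 1)$ and $\eta\in\Hom_R(\Pi^\vee,\mathbf 1)$. For a test function $f$, the linear form $\Pi(f)\eta$ on $\Pi^\vee$ is smooth, so it is a vector of $\Pi$. The map $f\map```

**Correction: the text above was cut off. The complete paper follows.**

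```latex
\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\Fl}{\overline{\mathbf F}_\ell}
\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\Zl}{\overline{\mathbf Z}_\ell}
\newcommand{\CC}{\mathbf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ff}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}

\title{Multiplicity one modulo $\ell$ for orthogonal and unitary groups}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and $\ell\neq p$ an odd prime. We study the uniqueness of Gan--Gross--Prasad (Bessel) periods for $\ell$-modular representations of special orthogonal and unitary groups. We first prove a general theorem: if the Gelfand--Kazhdan criterion holds for complex distributions, then its conclusion holds for supercuspidal $\Fl$-representations. This gives multiplicity one, for every odd $\ell\neq p$, when the representation of the larger group is supercuspidal, and in codimension one when either representation is. We then prove multiplicity one for all irreducible representations, in every codimension, when $\ell$ is banal.
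\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbf Q_p$, and let $E$ be either $F$ or a quadratic extension of $F$. For a non-degenerate quadratic or hermitian space $V$ over $E$, we write $G(V)$ for its special orthogonal or unitary group. Let $W\subset V$ be a subspace such that $W^\perp$ is the sum of an anisotropic line and $r$ hyperbolic planes. Gan, Gross and Prasad \cite{GGP} attach to this pair a subgroup $G(W)\ltimes N$ of $G(V)$ and a character $\psi_N$. The unipotent group $N$ is trivial when $r=0$. For irreducible representations $\pi$ of $G(V)$ and $\pi'$ of $G(W)$, set
\[
m(\pi,\pi')=\dim\Hom_{G(W)\ltimes N}(\pi\otimes\pi',\psi_N).
\]
With complex coefficients, $m(\pi,\pi')\leq1$. For $r=0$ this is due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS} and to Waldspurger \cite{Wal}, and the general case is deduced in \cite[\S15]{GGP}. This \emph{multiplicity one theorem} is the starting point of the local Gan--Gross--Prasad conjecture.

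\bigskip

For representations over $\Fl$, with $\ell\neq p$, multiplicity one can fail. S\'echerre and Venketasubramanian \cite{SV} found multiplicity two for $(\GL_n,\GL_{n-1})$ when the residue cardinality is $1$ modulo $\ell$, and the same happens for $(\SO_3,\SO_2)$ (Remark \ref{remFail}). The proof in \cite{AGRS} compares homogeneity degrees of distributions, and distinct degrees may become equal modulo $\ell$.

Modular uniqueness theorems are available for Whittaker models \cite{Vig}, for the pair $(\GL_n(E),\GL_n(F))$ \cite{Sec}, and for finite and profinite groups \cite{Zha}. For the related problem of Howe duality, Trias \cite{Tri} has treated large $\ell$ and Droschl \cite{Dro} strongly banal $\ell$. We know of no general result for the pairs $(G(V),G(W))$. In this paper we settle the problem for banal primes, and for supercuspidal representations at all odd primes.

\subsection{The Gelfand--Kazhdan criterion modulo $\ell$}

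Cui, Lanard and Lu \cite[Thm.~1.1]{CLL} showed that a distinguished supercuspidal $\Fl$-representation of $\GL_n(F)$ has a distinguished $\Ql$-lift. Their idea is to pull the invariant form back to a projective envelope. This envelope lifts to characteristic zero, where it is made of supercuspidal representations only. We use this idea to transfer uniqueness of invariant forms.

\begin{thm}[Theorem \ref{thmGK}]
Let $G=G_1\times G_2$ be a product of connected reductive $p$-adic groups, where $G_1$ has compact centre. Let $R$ be a closed unimodular subgroup whose projection to $G_1$ is proper. Let $\sigma$ be an algebraic anti-automorphism of $G$ preserving both factors, and assume that it fixes every bi-$R$-invariant complex distribution.

Let $\Pi=\pi_1\boxtimes\pi_2$ be an irreducible $\Fl$-representation with $\pi_1$ supercuspidal. If $\Pi$ and $\Pi^\vee$ are both $R$-distinguished, then $\dim\Hom_R(\Pi,\mathbf 1)=1$.
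\end{thm}

The role of the projective envelope is played by the module of cusp forms with integral coefficients, so no type theory is needed. There is one new obstacle. A relation between two invariant forms is an identity in the space of coinvariants of test functions, and this space may contain $\ell$-torsion, which characteristic zero does not see. We use the Bruhat--Tits building to show that a cusp form never represents a non-zero torsion class (Proposition \ref{propTorsion}).

\subsection{Supercuspidal Bessel periods}

In Section \ref{secBessel} we apply this criterion to classical groups.

\begin{thm}[Theorem \ref{thmSupercusp}]
Let $\ell\neq p$ be any odd prime. Then $m(\pi,\pi')\leq1$ in each of the following cases:
\begin{enumerate}
\item $\pi$ is supercuspidal and $G(V)$ has compact centre;
\item $r=0$, $\pi'$ is supercuspidal and $G(W)$ has compact centre.
\end{enumerate}
\end{thm}

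The other representation is an arbitrary irreducible one. The condition on the centre only excludes the split $\SO_2$.

\subsection{The banal case}

The prime $\ell$ is \emph{banal} for a group if it does not divide the pro-order of any compact subgroup. In Section \ref{secBanal} we prove the following.

\begin{thm}[Theorem \ref{thmBanal}]
If the odd prime $\ell$ is banal for $G(V)$, then $m(\pi,\pi')\leq1$ for all irreducible $\Fl$-representations $\pi$ and $\pi'$.

It is enough that $\ell$ be banal for $G(W)$ when $E/F$ is ramified, or when $W$ is a quadratic space which is not a sum of hyperbolic planes.
\end{thm}

The proof reduces to the case where the smaller representation is cuspidal. It then lifts to a projective lattice and the complex theorem applies. The reduction uses the Mackey theory of \cite[\S15]{GGP} and \cite{MW}, and removes one cuspidal factor at a time, in the spirit of \cite{GT}. Over $\CC$ one may always remove a factor with extremal exponent. Modulo $\ell$ the exponents lie on circles, and we replace extremality by a count (Lemma \ref{lemCircle}).

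\begin{rem}
We do not determine all the non-banal primes at which multiplicity one fails. We also do not treat Fourier--Jacobi models, nor the description of the distinguished pairs by root numbers.
\end{rem}

\section{Notation}

We keep the fields $E/F$ of the introduction. Let $c$ be the generator of $\mathrm{Gal}(E/F)$, let $\mathfrak o_E$ be the ring of integers of $E$, and let $q_E$ be its residue cardinality. The prime $\ell$ is different from $p$, and it is odd outside Section \ref{secGK}. Let $\Lambda$ be the ring of Witt vectors of $\Fl$. We fix an embedding $\Lambda\subset\CC$ and an isomorphism $\Ql\simeq\CC$.

Representations are smooth, and over $\Fl$ unless stated otherwise. Haar measures take values in $\mathbf Z[1/p]$. We write $\cS(X,A)$ for the locally constant, compactly supported $A$-valued functions on $X$. A group in subscript denotes coinvariants.

We write $i_P$ and $r_P$ for parabolic induction and the Jacquet functor. They are unnormalized in Section \ref{secGK}, and normalized afterwards using a fixed square root of $q_E$. A module is \emph{cuspidal} if all its proper Jacquet modules vanish. An irreducible representation is \emph{supercuspidal} if it is not a subquotient of any $i_P\rho$ with $P$ proper and $\rho$ irreducible. We refer to \cite{Vig} for the basic modular theory, including admissibility, finiteness of lengths, the geometric lemma and Bernstein--Zelevinsky derivatives.

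For a representation $\lambda$ of $\GL_f(E)$, let $\lambda^c$ be its Galois conjugate and put $\lambda^*=(\lambda^c)^\vee$. We call $f$ the \emph{size} of $\lambda$. We set $\nu=|\det|_E$.

\section{The Gelfand--Kazhdan criterion modulo $\ell$}\label{secGK}

In this section we lift supercuspidal representations to integral cusp forms, and we show that relations between cusp forms can be checked over $\CC$. Throughout, $G_1$ is the group of $F$-points of a connected reductive group with compact centre.

\subsection{Cuspidal modules and the building}

Let $\cF$ be the set of facets of the Bruhat--Tits building of $G_1$. There are finitely many orbits in $\cF$, and the stabilizers are compact and open. For $j\geq0$, let $U^{(j)}_\ff$ be the open pro-$p$ subgroup attached to $\ff\in\cF$ in \cite{SS}, and let $e_\ff$ be its idempotent. These groups shrink to $1$ as $j$ grows, and $ge_\ff g^{-1}=e_{g\ff}$.

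We use a theorem of Meyer and Solleveld \cite[Thm.~2.12]{MS}, valid over $\mathbf Z[1/p]$ (see also \cite{BKV}). If $\Omega$ is a finite convex subcomplex and $x$ is a vertex of $\Omega$, then
\begin{equation}\label{eqMS}
\sum_{\ff\subset\Omega}(-1)^{\dim\ff}e_\ff v=v\qquad\text{whenever } e_xv=v.
\end{equation}

\begin{lem}\label{lemSplit}
Let $A$ be a commutative $\mathbf Z[1/p]$-algebra and $C$ a cuspidal $A[G_1]$-module. The formula
\[
\Phi_j(v)=\sum_{\ff\in\cF}(-1)^{\dim\ff}\,\ff\otimes e_\ff v
\]
defines a $G_1$-equivariant map $C\to A[\cF]\otimes_AC$, natural in $C$. Its composite with the augmentation $\ff\otimes v\mapsto v$ is the identity on the submodule generated by the $U_x^{(j)}$-fixed vectors, for any vertex $x$.
\end{lem}

\begin{proof}
Since $C$ is cuspidal and the centre is compact, the function $g\mapsto e_\ff g^{-1}v$ has compact support \cite[II.2.7]{Vig}. Hence $e_{g\ff}v=0$ for all but finitely many facets $g\ff$, and the sum is finite. Equivariance and naturality are clear. The building is an increasing union of finite convex subcomplexes, so the last claim follows from \eqref{eqMS}.
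\end{proof}

\subsection{Integral cusp forms}

Let $G=G_1\times G_2$, with $G_2$ connected reductive and possibly trivial. Let $\cC(G)$ be the set of $f\in\cS(G,\Lambda)$ such that
\[
\int_Uf(xuy)\,du=0
\]
for all $x,y\in G$ and all unipotent radicals $U$ of proper parabolic subgroups of $G_1$. It is stable under left and right translations. It is the largest submodule of $\cS(G,\Lambda)$ which is cuspidal for the left action of $G_1$, and it contains $\cC(G_1)\otimes\cS(G_2,\Lambda)$.

The next proposition replaces the cuspidality of the projective envelope used in \cite{CLL}.

\begin{prop}\label{propLift}
Let $\pi$ be a supercuspidal $\Fl$-representation of $G_1$. Then there is $f\in\cC(G_1)$ such that $\pi(f)\neq0$.
\end{prop}

\begin{proof}
Choose an open pro-$p$ subgroup $K$ and a non-zero $v\in\pi^K$. The projective module $Q=\cS(G_1/K,\Lambda)$ surjects onto $\pi$ by $f\mapsto\pi(f)v$. The kernel of the adjunction map
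\[
Q\longrightarrow M=\bigoplus_Pi_Pr_PQ,
\]
where $P$ runs over the proper standard parabolic subgroups, is $Q\cap\cC(G_1)$. If the proposition fails, then $\pi$ is a quotient of the image $I$ of $Q$ in $M$.

Let $Z$ be the image of the Bernstein centre in the endomorphism ring of $Q$. By \cite[\S1]{DHKM1}, $Z$ is noetherian, $Q$ is admissible over $Z$, and Jacquet functors preserve admissibility over noetherian rings. So $r_PQ$ and $M$ are admissible over $Z$, which acts on them by functoriality. Let $\mm\subset Z$ be the maximal ideal killing $\pi$.

By the Artin--Rees lemma, $I^K\cap\mm^aM^K\subset\mm I^K$ for large $a$. The image of $I\cap\mm^aM$ in $\pi$ then has no non-zero $K$-fixed vector, so it is zero. Hence $\pi$ is a subquotient of
\[
M/\mm^aM=\bigoplus_Pi_P(r_PQ/\mm^ar_PQ).
\]
Each $r_PQ/\mm^ar_PQ$ is finitely generated and admissible over an artinian ring with residue field $\Fl$, so it has finite length. This contradicts the supercuspidality of $\pi$.
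\end{proof}

Now let $R$ be a closed unimodular subgroup of $G$ whose projection to $G_1$ is proper. The group $R\times R$ acts on functions by left and right translations.

\begin{prop}\label{propTorsion}
Let $f\in\cC(G)$. If the image of $f$ in $\cS(G,\CC)_{R\times R}$ is zero, then so is its image in $\cS(G,\Lambda)_{R\times R}$.
\end{prop}

\begin{proof}
The conditions defining $\cC(G)$ are linear, with coefficients in $\mathbf Z[1/p]$. Hence $\cC(G)\otimes_\Lambda\CC$ is the $G_1$-cuspidal part of $\cS(G,\CC)$. By the Bernstein decomposition it is a direct summand stable under $G\times G$. So $f$ vanishes in $\cC(G)_{R\times R}\otimes_\Lambda\CC$, and its class in $\cC(G)_{R\times R}$ is torsion.

Choose $j$ such that $f$ is left invariant under some $U^{(j)}_x$. The map $\Phi_j$ for the left action of $G_1$ commutes with $G\times G$, where the first copy of $G$ acts on $\cF$ through $G_1$ and the second acts trivially on $\cF$. We obtain maps
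\[
\cC(G)_{R\times R}\longrightarrow T=\big(\Lambda[\cF]\otimes\cS(G,\Lambda)\big)_{R\times R}\longrightarrow\cS(G,\Lambda)_{R\times R}.
\]
By Lemma \ref{lemSplit}, their composite sends the class of $f$ to the class of $f$. It remains to see that $T$ is torsion-free.

Integration along $R$ on the right gives
\[
T\simeq\bigoplus_{\ff\in R\backslash\cF}\cS(G/R,\Lambda)_{R_\ff}.
\]
The stabilizer $R_\ff$ is compact, by properness. Thus $\cS(G/R,\Lambda)$ is the filtered union of the modules $\Lambda[K\backslash G/R]$, where $K$ runs over the compact open subgroups of $G$ normalized by $R_\ff$. These are permutation modules for $R_\ff$, and their coinvariants are free on the set of orbits. A filtered colimit of free modules is torsion-free.
\end{proof}

\subsection{The criterion}

We can now run the argument of Gelfand and Kazhdan \cite{GK}, using only cusp forms as test functions.

\begin{thm}\label{thmGK}
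Let $G=G_1\times G_2$ and $R$ be as above. Let $\sigma$ be an algebraic anti-automorphism of $G$ preserving both factors, and assume that it fixes every bi-$R$-invariant complex distribution on $G$. Let $\Pi=\pi_1\boxtimes\pi_2$ be irreducible, with $\pi_1$ supercuspidal. If $\Hom_R(\Pi,\mathbf 1)$ and $\Hom_R(\Pi^\vee,\mathbf 1)$ are both non-zero, then both have dimension one.
\end{thm}

\begin{proof}
Write $f^\sigma=f\circ\sigma$. The module $\cC(G)$ is stable under this operation. For $f\in\cC(G)$, the hypothesis says that $f-f^\sigma$ vanishes in $\cS(G,\CC)_{R\times R}$. By Proposition \ref{propTorsion} it vanishes in $\cS(G,\Lambda)_{R\times R}$.

Take non-zero $\xi\in\Hom_R(\Pi,\mathbf 1)$ and $\eta\in\Hom_R(\Pi^\vee,\mathbf 1)$. For a test function $f$, the linear form $\Pi(f)\eta$ on $\Pi^\vee$ is smooth, so it is a vector of $\Pi$. The map $f\mapsto\xi(\Pi(f)\eta)$ is bi-$R$-invariant. Therefore
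\[
\xi(\Pi(f)\eta)=\xi(\Pi(f^\sigma)\eta)\qquad\text{for all }f\in\cC(G).
\]
We apply this to the left translates of $f$, which $\sigma$ turns into the right translates of $f^\sigma$. Since $\Pi$ and $\Pi^\vee$ are irreducible, we get
\[
\Pi(f)\eta=0\iff\xi\circ\Pi(f^\sigma)=0.
\]
So the kernel of the equivariant map $p_\eta:\cC(G)\to\Pi$, $f\mapsto\Pi(f)\eta$, does not depend on the non-zero form $\eta$.

We claim that $p_\eta\neq0$. Otherwise, as $\cC(G)$ is stable under right convolution, $\Pi(\cC(G))$ would kill all the vectors $\Pi(h)\eta$ with $h\in\cS(G,\Lambda)$. These vectors span $\Pi$, and this contradicts Proposition \ref{propLift}.

If $\eta_1$ and $\eta_2$ are non-zero, then $p_{\eta_1}$ and $p_{\eta_2}$ are thus surjective with the same kernel. By Schur's lemma $p_{\eta_1-a\eta_2}=0$ for some scalar $a$, and so $\eta_1=a\eta_2$ by the claim. Exchanging $\Pi$ and $\Pi^\vee$ finishes the proof.
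\end{proof}

\begin{rem}
The theorem also applies, with $G=G_1$ a projective linear group and $\sigma(g)=g^{-1}$, to the linear periods of Jacquet--Rallis \cite{JR} and to their twisted form studied by Guo \cite{Guo}.
\end{rem}

\section{Bessel periods}\label{secBessel}

In this section we compare Bessel periods with parabolic induction, and we deduce the supercuspidal case. From now on $\ell$ is odd.

\subsection{Preliminaries}

It is convenient to work with the full isometry group $G^+(V)$. Let $\mathbb H$ be the hyperbolic plane and $n(V)$ the Witt index of $V$. For representations $\tau$ of $\GL_k(E)$ and $\pi$ of $G^+(V)$, we write $\tau\rtimes\pi$ for the induced representation of $G^+(V\oplus\mathbb H^k)$. We write $r_f$ for the Jacquet functor attached to an isotropic subspace of dimension $f$.

A pair of spaces is \emph{relevant} if one of them is the sum of the other, an anisotropic line and some hyperbolic planes. Adding or removing hyperbolic planes preserves this property. For finite length representations $\pi_i$ of $G^+(V_i)$, with $(V_1,V_2)$ relevant, we define $m(\pi_1,\pi_2)=m(\pi_2,\pi_1)$ as in the introduction, using the full isometry group of the smaller space.

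Let $\pi$ be an irreducible representation of $G(V)$. If $G^+(V)=G(V)$, put $\pi^+=\pi$. If $V$ is quadratic of odd dimension, let $\pi^+$ be an extension of $\pi$ to $G^+(V)$. If $V$ is quadratic of even positive dimension, let $\pi^+$ be the representation of $G^+(V)$ induced from $\pi$. In the last case, $\pi^+$ is irreducible or is the sum of two non-isomorphic irreducible representations exchanged by $\det$. In a relevant pair exactly one dimension is even, and Frobenius reciprocity gives
\begin{equation}\label{eqPlus}
m(\pi,\pi')=m(\pi^+,\pi'^+).
\end{equation}

We use the modular M{\oe}glin--Vign\'eras--Waldspurger involution \cite[\S2]{Tri}. For $\pi$ an irreducible representation of $G^+(V)$, it says that $\pi^\vee\simeq\pi$ in the quadratic case, and that $\pi^\vee$ is the conjugate of $\pi$ by a $c$-semilinear isometry in the hermitian case.

For $\pi$ of finite length, let $L(\pi)$ be the finite set of supercuspidal representations $\lambda$ of the groups $\GL_f(E)$ such that some $\lambda\otimes\pi_0$ is a subquotient of $r_f(\pi)$. For $\pi$ irreducible, the involution gives
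\begin{equation}\label{eqDual}
L(\pi^\vee)=\{\lambda^c:\lambda\in L(\pi)\}.
\end{equation}
By the geometric lemma, an element of $L(\tau\rtimes\pi)$ lies in $L(\pi)$, or is the first factor of a subquotient of a Jacquet module of $\tau$, or is $\lambda^*$ for a last factor $\lambda$. In particular, for $\rho$ supercuspidal,
\begin{equation}\label{eqGeom}
L(\rho\rtimes\pi)\subset\{\rho,\rho^*\}\cup L(\pi).
\end{equation}

\subsection{Mackey theory}

The following is the modular form of the computation in \cite[\S15]{GGP} and \cite{MW}. We give the proof because the exact twist by $\nu^{1/2}$ matters. In this subsection $(V_1,V_2)$ is relevant and $\pi_i$ is a finite length representation of $G^+(V_i)$.

\begin{prop}\label{propMackey}
Let $\tau=\rho_1\times\dots\times\rho_t$ be a product of supercuspidal representations of total size $k\geq1$, with $\dim V_1+2k=\dim V_2+1$. Assume that $\rho_i^\vee\nu^{-1/2}\notin L(\pi_2)$ for all $i$. Then
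\[
m(\tau\rtimes\pi_1,\pi_2)\leq m(\pi_1,\pi_2),
\]
with equality if all the $\rho_i$ are characters of $E^\times$.
\end{prop}

\begin{proof}
Write $V_1\oplus\mathbb H^k=V_2\oplus Ev_0$. Let $d$ be the dimension of this space and put $H=G^+(V_2)$. The modulus character of the stabilizer of an isotropic $k$-space is $\nu^{d-k-\epsilon}$, where $\epsilon=1$ in the quadratic case and $\epsilon=0$ in the hermitian case. By Witt's theorem, $H$ has at most two orbits on the isotropic $k$-spaces $X$.

The closed orbit, if it exists, consists of the $X\subset V_2$. It contributes a quotient of $(\tau\rtimes\pi_1)|_H$ of the form $\tau\nu^{1/2}\rtimes\Sigma_0$, where $\Sigma_0$ is a restriction of $\pi_1$.

In the open orbit, $X=X'\oplus E(v_0+w)$, with $X'=X\cap V_2$ and $w\in V_2$ anisotropic and orthogonal to $X'$. The stabilizer of $X$ in $H$ consists of the $h$ such that $hX'=X'$ and $hw\in w+X'$. It maps onto the product of $G^+(V_1)$ and the mirabolic subgroup of $\GL(X)$.

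On the mirabolic subgroup, $\tau$ has the Bernstein--Zelevinsky filtration \cite{BZ}. For $1\leq j\leq k$, its $j$-th piece is compactly induced, without normalization, from the representation $\tau^{(j)}\nu^{j/2}\otimes\psi$ of the group of matrices $\left(\begin{smallmatrix}g&*\\0&u\end{smallmatrix}\right)$. Here $g\in\GL_{k-j}(E)$, $u$ is upper unitriangular, and $\psi$ is a generic character of $u$.

For $j<k$, the preimage of this group in $H$ contains the unipotent radical of the stabilizer of an isotropic $(k-j)$-space, and this radical acts trivially. Since
\[
(d-k-\epsilon+j)-(d-1-(k-j)-\epsilon)=1,
\]
the piece contributes $\tau^{(j)}\nu^{1/2}\rtimes\Sigma_j$ for some smooth $\Sigma_j$. For $j=k$, the preimage is the Bessel subgroup of $(V_2,V_1)$ and $\tau^{(k)}$ has dimension one. This piece contributes a subrepresentation
\[
I=\cInd_{G^+(V_1)\ltimes N}^H(\pi_1\otimes\psi_N^{-1}),\qquad \dim\Hom_H(I,\pi_2^\vee)=m(\pi_1,\pi_2).
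\]

By the Leibniz rule, for $0\leq j<k$ the derivative $\tau^{(j)}$ is filtered by products of non-empty subfamilies of the $\rho_i$. So $(\tau\rtimes\pi_1)/I$ has a finite filtration with quotients of the form $J=\rho_i\nu^{1/2}\rtimes\Sigma$. If $f$ is the size of $\rho_i$, duality and Frobenius reciprocity give
\[
\Ext^a_H(J,\pi_2^\vee)\simeq\Ext_H^a(\pi_2,J^\vee)\simeq\Ext^a\big(r_f(\pi_2),\rho_i^\vee\nu^{-1/2}\otimes\Sigma^\vee\big).
\]
For $a=0$ this vanishes by hypothesis, which proves the inequality. If $f=1$, the central subgroup $E^\times$ of the Levi subgroup acts on the two arguments with disjoint sets of generalized eigencharacters. The group then vanishes for all $a$, which proves the equality.
\end{proof}

To remove the condition on dimensions we add harmless characters. We call characters $\chi_1,\chi_2,\dots$ of $E^\times$ \emph{auxiliary} if the restrictions to $\mathfrak o_E^\times$ of the sets $\{\chi_i,\chi_i^{-1},\chi_i^c,\chi_i^*\}$ are pairwise disjoint, and avoid the restrictions of the characters in $L(\pi)$ for the finitely many $\pi$ under consideration. There are infinitely many of them, since $1+\varpi_E\mathfrak o_E$ has infinitely many characters. Each auxiliary character is used only once. By \eqref{eqGeom}, they always satisfy the hypothesis of Proposition \ref{propMackey}.

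\begin{lem}\label{lemAux}
If $\chi$ is auxiliary, then $m(\chi\rtimes\pi_1,\pi_2)=m(\pi_1,\pi_2)$.
\end{lem}

\begin{proof}
Put $d_i=\dim V_i$. If $d_1+1=d_2$, this is Proposition \ref{propMackey}.

If $d_1+2<d_2$, choose a product $\tau$ of auxiliary characters such that $\tau\times\chi\rtimes\pi_1$ lives in dimension $d_2+1$. By Proposition \ref{propMackey}, both sides equal $m(\tau\times\chi\rtimes\pi_1,\pi_2)$.

If $d_1>d_2$, choose a product $\tau$ of auxiliary characters such that $\tau\rtimes\pi_2$ lives in dimension $d_1+1$. Then
\[
m(\chi\rtimes\pi_1,\pi_2)=m(\chi\rtimes\pi_1,\tau\rtimes\pi_2)=m(\pi_1,\tau\rtimes\pi_2)=m(\pi_1,\pi_2).
\]
The first equality is the previous case, applied repeatedly with the roles exchanged. The other two are Proposition \ref{propMackey}.
\end{proof}

\begin{lem}\label{lemPeel}
Let $\rho$ be supercuspidal, with $\rho^\vee\nu^{-1/2}\notin L(\pi_2)$. Then $m(\rho\rtimes\pi_1,\pi_2)\leq m(\pi_1,\pi_2)$.
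\end{lem}

\begin{proof}
Choose products $\tau,\tau'$ of characters, auxiliary for $\pi_1$, $\pi_2$ and $\rho\rtimes\pi_1$, such that the space of $\tau\times\rho\rtimes\pi_1$ has dimension one more than that of $\tau'\rtimes\pi_2$. By \eqref{eqGeom}, $\rho^\vee\nu^{-1/2}\notin L(\tau'\rtimes\pi_2)$. Lemma \ref{lemAux} and Proposition \ref{propMackey} give
\[
m(\rho\rtimes\pi_1,\pi_2)=m(\tau\times\rho\rtimes\pi_1,\tau'\rtimes\pi_2)\leq m(\pi_1,\tau'\rtimes\pi_2)=m(\pi_1,\pi_2).\qedhere
\]
\end{proof}

\subsection{The supercuspidal case}

We return to $W\subset V$ and to irreducible representations $\pi$ of $G(V)$ and $\pi'$ of $G(W)$.

\begin{thm}\label{thmSupercusp}
We have $m(\pi,\pi')\leq1$ in each of the following cases:
\begin{enumerate}
\item $\pi$ is supercuspidal and $G(V)$ has compact centre;
\item $r=0$, $\pi'$ is supercuspidal and $G(W)$ has compact centre.
\end{enumerate}
\end{thm}

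\begin{proof}
Suppose first that $r=0$. Let $G=G(V)\times G(W)$, and let $R$ be the diagonal copy of $G(W)$. Both projections of $R$ are closed embeddings, hence proper.

By \cite{AGRS} in the hermitian case and \cite{Wal} in the quadratic case, there is an isometry $\gamma$ of $V$ preserving $W$, semilinear in the hermitian case, with the following property. Every complex distribution on $G(V)$ invariant under conjugation by $G(W)$ is fixed by $\sigma:g\mapsto\gamma g^{-1}\gamma^{-1}$. As in \cite[\S1]{AGRS}, it follows that $\sigma\times\sigma$ fixes every bi-$R$-invariant complex distribution on $G$.

The M{\oe}glin--Vign\'eras--Waldspurger involution and \eqref{eqPlus} give $m(\pi^\vee,\pi'^\vee)=m(\pi,\pi')$. We conclude by Theorem \ref{thmGK}, with $G_1$ the factor carrying the supercuspidal representation.

Now let $r>0$ in case (1). The representation of $G(W\oplus\mathbb H)$ induced from $\chi\otimes\pi'$ becomes irreducible after a suitable unramified twist of $\chi$, by generic irreducibility \cite[Thm.~5.1]{Dat}. Such a twist keeps $\chi$ auxiliary. Repeating this $r$ times, we find a product $\tau$ of auxiliary characters and an irreducible representation $\pi''$ of $G(W\oplus\mathbb H^r)$ with $\pi''^+=\tau\rtimes\pi'^+$. By Lemma \ref{lemAux} and \eqref{eqPlus}, $m(\pi,\pi')=m(\pi,\pi'')$, and we are back in codimension one.
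\end{proof}

\begin{rem}\label{remFail}
The condition on the centre in (2) is needed. Let $G(V)=\PGL_2(F)$, let $G(W)$ be the diagonal torus, and suppose $q_F\equiv1\pmod\ell$. Then $\mathbf P^1(F)$ has a $G(V)$-invariant measure of total mass $q_F+1\neq0$, and $\cS(\mathbf P^1(F),\Fl)=\mathbf 1\oplus\mathrm{St}$. This measure and the evaluations at $0$ and $\infty$ are three independent $G(W)$-invariant forms. Hence $m(\mathrm{St},\mathbf 1)\geq2$.
\end{rem}

\section{The banal case}\label{secBanal}

In this section we treat arbitrary irreducible representations. We begin with the case to which all others will be reduced.

\subsection{Lifting in the cuspidal case}

\begin{prop}\label{propBase}
Suppose that $G(W)$ has compact centre, that $\ell$ is banal for $G(W)$ and that $\pi'$ is cuspidal. Then $m(\pi,\pi')\leq1$ for every irreducible $\pi$.
\end{prop}

\begin{proof}
Put $H=G(W)$. As $\ell$ is banal, $\pi'$ is the reduction of a finitely generated $\Zl$-lattice $L'$ in an irreducible cuspidal $\Ql$-representation $\tilde\pi'$ \cite{DHKM2}. By \cite[Lem.~6.8]{Dat}, $\pi$ is a subquotient of the reduction $\bar L$ of a lattice $L$ in an irreducible $\Ql$-representation $\tilde\pi$.

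For a $\Zl[G(V)]$-module $A$, set $T(A)=(A_{N,\psi_N}\otimes L')_H$. By Lemma \ref{lemSplit} applied to $L'$, the functor $T$ is a direct summand of
\[
A\longmapsto\bigoplus_{\ff\in H\backslash\cF}(A_{N,\psi_N}\otimes L')_{H_\ff}.
\]
This functor is exact, because $N$ is a union of pro-$p$ groups, $L'$ is flat, and the compact groups $H_\ff$ have pro-order prime to $\ell$. So $T$ is exact.

Thus $T(L)$ embeds in $T(\tilde\pi)$, which has dimension $m(\tilde\pi,\tilde\pi')\leq1$ by the complex theorem. Any two elements of $T(L)$ are then proportional over the valuation ring $\Zl$, so $T(\bar L)=T(L)\otimes\Fl$ has dimension at most one. By exactness again, $m(\pi,\pi')=\dim T(\pi)\leq1$.
\end{proof}

\subsection{Cuspidal factors of Jacquet modules}

Fix $n\geq1$ such that $q_E^i\not\equiv1\pmod\ell$ for $1\leq i\leq n$. Then $\ell$ is banal for $\GL_f(E)$ when $f\leq n$. We recall two facts from \cite{Vig,MiS}.
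\begin{itemize}
\item An irreducible cuspidal representation of size at most $n$ is supercuspidal, and has no extension with a non-isomorphic irreducible representation.
\item If $x$ is irreducible cuspidal of size $f$ and $2f\leq n$, then $x\times x\nu$ has length two. The Jacquet modules of its constituents are $x\otimes x\nu$ and $x\nu\otimes x$.
\end{itemize}
Let $L_n(\pi)$ be the set of elements of $L(\pi)$ of size at most $n$.

\begin{lem}\label{lemEmbed}
Let $V$ be any space.
\begin{enumerate}
\item If $\pi$ is an irreducible representation of $G^+(V)$ and $\lambda\in L_n(\pi)$, then $\pi$ embeds in some $\lambda\rtimes\pi_0$ with $\pi_0$ irreducible.
\item If $\pi$ is an irreducible representation of $G(V)$ and $\lambda\in L_n(\pi^+)$, then $\pi^+$ is a quotient of some $\lambda^*\rtimes\pi_0^+$ with $\pi_0$ irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
By the first fact above, the part of $r_f(\pi)$ on which $\GL_f(E)$ has only $\lambda$ as a constituent is a direct summand. So $r_f(\pi)$ has an irreducible quotient $\lambda\otimes\pi_0$, and (1) follows.

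For (2), let $\pi_a$ be an irreducible constituent of $\pi^+$. Then $L(\pi_a)=L(\pi^+)$, since twisting by $\det$ does not change $L$. By \eqref{eqDual} and (1) applied to $\pi_a^\vee$, the representation $\pi_a$ is a quotient of some $\lambda^*\rtimes\pi_b$ with $\pi_b$ irreducible. Choose $\pi_0$ such that $\pi_b$ is a summand of $\pi_0^+$. This proves (2) when $\pi^+=\pi_a$. Otherwise $V$ is quadratic of even dimension and $\lambda^*\rtimes\pi_0^+$ is invariant under twisting by $\det$. It then surjects onto the two non-isomorphic constituents of $\pi^+$, and so onto their sum.
\end{proof}

For the next two lemmas, let $\pi$ be an irreducible representation of $G^+(W)$, with $n(W)\leq n$. Fix an embedding
\[
\pi\hookrightarrow\lambda_1\times\dots\times\lambda_t\rtimes\pi_{\mathrm{cusp}},
\]
where all factors are irreducible and $\pi_{\mathrm{cusp}}$ and the $\lambda_i$ have no non-zero Jacquet module. The sizes of the $\lambda_i$ add up to at most $n$. For $x$ cuspidal, let $\mu(x)$ be the number of $i$ such that $\lambda_i\in\{x,x^*\}$. By \eqref{eqGeom}, $\mu(x)\geq1$ for $x\in L(\pi)$.

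\begin{lem}\label{lemTwice}
Suppose that $x$, $x^*$ and $y$ are distinct elements of $L(\pi)$, and that $y=x\nu^{\pm1}$. Then $\mu(x)\geq2$.
\end{lem}

\begin{proof}
By Lemma \ref{lemEmbed}, $\pi\hookrightarrow x\rtimes\pi_0$. By \eqref{eqGeom}, $y\in L(\pi_0)$, so $\pi\hookrightarrow x\times y\rtimes\pi_1$ with $\pi_1$ irreducible. In particular twice the size of $x$ is at most $n$, and $\pi$ embeds in $A\rtimes\pi_1$ for one of the two constituents $A$ of $x\times y$.

The Jacquet module of $A$ is $x\otimes y$ or $y\otimes x$. Accordingly, $L(\pi)$ is contained in
\[
\{x,y^*\}\cup L(\pi_1)\qquad\text{or}\qquad\{y,x^*\}\cup L(\pi_1).
\]
Since $L(\pi)$ contains both $x$ and $x^*$, one of them, say $x'$, lies in $L(\pi_1)$. Then $\pi\hookrightarrow x\times y\times x'\rtimes\pi_2$, so that $x\otimes y\otimes x'\otimes\pi_2$ occurs in a Jacquet module of $\pi$. By the geometric lemma, $x$, $y$ and $x'$ agree up to $*$ with three of the $\lambda_i$ having distinct indices.
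\end{proof}

\begin{lem}\label{lemCircle}
Suppose that $L(\pi)$ contains the whole set $C=\{\lambda\nu^i:i\in\mathbf Z\}$, for some $\lambda$ of size $f$. Then $C$ has two elements, $\lambda^*\simeq\lambda\nu$, and $q_E^{2f}\equiv1\pmod\ell$.
\end{lem}

\begin{proof}
Let $d=|C|$. Comparing central characters in $\lambda\nu^d\simeq\lambda$ gives $q_E^{df}\equiv1\pmod\ell$, so $df>n$. Hence fewer than $d$ of the $\lambda_i$ have size $f$. There is therefore some $x\in C$ such that
\[
\mu(x)<|\{x,x^*\}\cap C|.
\]
As $\mu(x)\geq1$, this means that $\mu(x)=1$ and that $x$ and $x^*$ are distinct elements of $C$. If $d\geq3$, one of $x\nu$ and $x\nu^{-1}$ differs from both $x$ and $x^*$, and this contradicts Lemma \ref{lemTwice}. So $C=\{x,x^*\}$, and the claims follow.
\end{proof}

\subsection{Multiplicity one}

We now combine the previous results.

\begin{thm}\label{thmBanal}
Let $W\subset V$ be as in the introduction. Assume that the odd prime $\ell$ is banal for $G(W)$, and that one of the following holds:
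\begin{enumerate}
\item $q_E^i\not\equiv1\pmod\ell$ for $1\leq i\leq n(V)$;
\item $q_E^{2i}\not\equiv1\pmod\ell$ for $1\leq i\leq n(W)$.
\end{enumerate}
Then $m(\pi,\pi')\leq1$ for all irreducible $\Fl$-representations $\pi$ of $G(V)$ and $\pi'$ of $G(W)$.

The hypotheses hold if $\ell$ is banal for $G(V)$. They also hold if $\ell$ is banal for $G(W)$ and either $E/F$ is ramified, or $W$ is quadratic and not a sum of hyperbolic planes.
\end{thm}

\begin{proof}
Put $n=n(W)$. If $n=0$, then $G(W)$ is compact and Proposition \ref{propBase} applies. Assume $n\geq1$. Since $G(W)$ contains $\GL_n(E)$, the results of the previous subsection are available.

We prove that $m(\pi_1^+,\pi_2^+)\leq1$ for all irreducible representations $\pi_i$ of $G(V_i)$, where $V_1$ and $V_2$ are obtained from $V$ and $W$ by removing hyperbolic planes. We use induction on $\dim V_1+\dim V_2$.

Let $\{i,j\}=\{1,2\}$, and suppose that some $\lambda\in L_n(\pi_i^+)$ satisfies $\lambda^c\nu^{-1/2}\notin L(\pi_j^+)$. By Lemma \ref{lemEmbed}, $\pi_i^+$ is a quotient of some $\lambda^*\rtimes\pi_0^+$. Since $(\lambda^*)^\vee=\lambda^c$, Lemma \ref{lemPeel} gives
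\[
m(\pi_i^+,\pi_j^+)\leq m(\lambda^*\rtimes\pi_0^+,\pi_j^+)\leq m(\pi_0^+,\pi_j^+),
\]
and we conclude by induction. We may therefore assume that, for both choices of $(i,j)$,
\begin{equation}\label{eqStuck}
\lambda\in L_n(\pi_i^+)\implies\lambda^c\nu^{-1/2}\in L_n(\pi_j^+).
\end{equation}

We claim that both sets are then empty. Otherwise both are non-empty, and applying \eqref{eqStuck} twice shows that both are stable under twisting by $\nu^{-1}$, hence under all powers of $\nu$. Take $\lambda\in L_n(\pi_2^+)$, of size $f\leq n$. Lemma \ref{lemCircle}, applied to a constituent of $\pi_2^+$, gives
\[
\lambda\not\simeq\lambda\nu,\qquad\lambda\nu^2\simeq\lambda,\qquad\lambda^*\simeq\lambda\nu,\qquad q_E^{2f}\equiv1\pmod\ell.
\]
This contradicts (2), so (1) holds. Put $z=\lambda^c\nu^{-1/2}$. Then $z^*\simeq\lambda^c\nu^{3/2}\simeq z$, and $z$ and $z\nu$ are distinct elements of $L_n(\pi_1^+)$. A constituent of $\pi_1^+$ embeds in some $z\rtimes\pi_0$, and $z\nu\in L(\pi_0)$ by \eqref{eqGeom}. Hence $2f\leq n(V_1)\leq n(V)$, which contradicts (1). The claim is proved.

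Let $V_i$ be the smaller of the two spaces. It embeds in $V_2$, hence in $W$. So $\ell$ is banal for $G(V_i)$ and $n(V_i)\leq n$. As $L_n(\pi_i^+)$ is empty, all the $r_f(\pi_i^+)$ vanish. Thus $\pi_i$ is cuspidal, and $G(V_i)$ is not the split $\SO_2$. Proposition \ref{propBase} and \eqref{eqPlus} complete the induction.

It remains to check the last assertions. If $\ell$ is banal for $G(V)$, it is banal for the subgroups $G(W)$ and $\GL_{n(V)}(E)$, so (1) holds. In the other two cases $q_E=q_F$, and $G(W)$ contains $\mathrm{Sp}_{2n}(F)$ or the split $\SO_{2n+1}(F)$ respectively. The pro-order of each of these groups is divisible by $q_F^{2i}-1$ for $i\leq n$, so (2) holds.
\end{proof}

\begin{rem}
Every irreducible representation of a full orthogonal group is a summand of some $\pi^+$. By \eqref{eqPlus}, Theorems \ref{thmSupercusp} and \ref{thmBanal} therefore also hold for the pairs $(\mathrm O(V),\mathrm O(W))$.
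\end{rem}

\end{document}
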